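\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Toeplitz eigenvalues for arbitrary symbols]{Eigenvalues of Toeplitz matrices with arbitrary bounded real symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit two-term formula for the eigenvalue counting function of an $n\times n$ Toeplitz matrix with an arbitrary bounded real symbol. It holds at every level, and is exact up to a perturbation of the symbol by a constant multiple of its oscillation at scale $1/n$. In particular, it locates all eigenvalues to within $O(1/n)$ for every Lipschitz symbol. We deduce the optimal rates in the uniform version of Szeg\H o's theorem: $\ln^2 n/(2\pi n)$ for Lipschitz symbols, and order $\ln n/n$ for smooth ones.
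\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a bounded real Borel function on $\T=\mathbb R/2\pi\mathbb Z$, and put
\[
T_n(f)=(f_{j-k})_{j,k=0}^{n-1},\qquad f_j=\frac1{2\pi}\int_\T f(x)e^{-ijx}dx.
\]
Write $\lb_1^{(n)}\le\dots\le\lb_n^{(n)}$ for the eigenvalues of $T_n(f)$ and
\[
N_n(f;\lb)=\#\{j:\lb_j^{(n)}<\lb\}
\]
for their counting function. We use $|E|$ for the Lebesgue measure of a set, and $|x-y|$ for distance on $\T$. By Szeg\H o's theorem \cite{GS},
\[
N_n(f;\lb)=\frac n{2\pi}|\{f<\lb\}|+o(n)\qquad\text{if }|\{f=\lb\}|=0.
\]
To locate individual eigenvalues one needs the next term.

This term has been found for symbols of particular shapes. For a smooth symbol with one nondegenerate maximum, one nondegenerate minimum and no other critical point (a simple loop), it is bounded, and the eigenvalues obey a quantization condition. This was shown by B\"ottcher, Grudsky and Maksimenko \cite{BGM} for trigonometric polynomials, and by Deift, Its and Krasovsky \cite{DIK} in general; see \cite{BBGM1} for higher terms and \cite{Ws} for recent work on power singularities. For symbols with jumps the term has order $\ln n$ (Landau and Widom \cite{LW}, Basor \cite{Ba}, and \cite{DIK}). Uniform estimates in the case of indicator functions are given in \cite{KRD,KL}. For traces of functions of the operator, the second term is given by Widom's formula \cite{W}, which was extended in \cite{So,LSS} to certain nonsmooth functions when the symbol is smooth. For a general continuous symbol, Bogoya, B\"ottcher, Grudsky and Maximenko \cite{BBGM2} proved that the eigenvalues are uniformly within $o(1)$ of the quantiles of $f$. Zhu and Wakin \cite{ZW} obtained the rate $O(1/n)$ for trigonometric polynomials.

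In this paper we obtain one formula for all bounded real symbols, with no condition on smoothness or on the level sets. Two facts underlie the argument. First, $N_n(f;\lb)$ is the number of negative squares of the form $\int(f-\lb)|v|^2dx$ on polynomials $v(e^{ix})$ of degree less than $n$, so it decreases when $f$ increases. Second, if $f-\lb$ is replaced by a rational function with few zeros, this number can be read off from Szeg\H o's quadrature formula, however many poles there are. The problem thus becomes one of one-sided rational approximation. No determinant asymptotics are needed.

The accuracy of the formula is governed by the oscillation of $f$ at a small scale $h$. Fix $p\ge1$ and $0<h\le1$, and let
\[
\br t=(1+|t|/h)^p,\qquad\text{so that}\quad \br{s+t}\le\br s\br t .
\]
We call $D:\T\to(0,\infty)$ a {\it gauge} for $f$ at scale $h$ if
\begin{equation}\label{gauge}
|f(x)-f(y)|\le D(x)\br{x-y},\qquad D(y)\le D(x)\br{x-y},\qquad x,y\in\T.
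\end{equation}
Every nonconstant bounded $f$ has a smallest gauge, namely the maximal function
\begin{equation}\label{mingauge}
D(x)=\sup_{y,z}\frac{|f(y)-f(z)|}{\br{x-y}\br{y-z}}.
\end{equation}
If $f$ has Lipschitz constant $L$, one can take $D\equiv Lh$. Given a gauge, let $E=\{f<\lb\}$ and define
\begin{align}
\cN(\lb)&=\frac n{2\pi}|E|+\Theta(\lb),\label{cN}\\
\Theta(\lb)&=\frac1{2\pi^2}\iint\limits_{\substack{x\in E,\ y\notin E\\ |x-y|>h}}
\ln\frac{|f(x)-\lb|+D(x)}{|f(y)-\lb|+D(y)}\,\frac{dx\,dy}{|e^{ix}-e^{iy}|^2}.\label{Theta}
\end{align}
Our main result is

\begin{theorem}\label{thm1}
For each $p\ge1$ there are constants $A,K,C\ge1$, depending only on $p$, with the following property. Let $f$ be any bounded real symbol, let $D$ be a gauge for $f$ at scale $h$, and let $n\ge A/h$. Then for every $\lb\in\mathbb R$,
\begin{equation}\label{main}
N_n(f+KD;\lb)\le\cN(\lb)\le N_n(f-KD;\lb),
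\end{equation}
and
\begin{equation}\label{main2}
|N_n(f;\lb)-\cN(\lb)|\le Cn\int_\T\left(\frac{D(x)}{|f(x)-\lb|+D(x)}\right)^{1+1/p}dx.
\end{equation}
The same holds if $E$ in \eqref{cN}, \eqref{Theta} is any Borel set with $\{f<\lb\}\subset E\subset\{f\le\lb\}$.
\end{theorem}

In all applications we take $n\ge A$ and $h=A/n$.

\begin{remark}
The formula itself is a regularization of the one in \cite{DIK}. If we formally set $h=0$ and $D=0$, then
\[
\pi\Theta(\lb)=\Im\sum_{k\ge1}k\,(\ln(f-\lb))_k(\ln(f-\lb))_{-k},
\]
where $\ln(f-\lb)=\ln|f-\lb|+i\pi1_E$. The equation $\cN(\lb)=j-\frac12$ is then the quantization condition of \cite[Theorem 1.1]{DIK}. For a symbol with jumps, \eqref{Theta} produces the Landau--Widom logarithm (Section \ref{jumps}).
\end{remark}

For continuous symbols, Theorem \ref{thm1} locates every eigenvalue, at the edges of the spectrum and at critical levels as well as in the bulk.

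\begin{corollary}\label{cor1}
Let $f$ be continuous and nonconstant, with modulus of continuity $\omega$. Take $p=1$, $h=A/n$, $D\equiv\omega(h)$, and set
$\widehat\lb_j=\inf\{\lb:\cN(\lb)\ge j-\frac12\}$. Then
\[
|\lb_j^{(n)}-\widehat\lb_j|\le K\omega(A/n),\qquad j=1,\dots,n.
\]
\end{corollary}

For a Lipschitz symbol this error is $O(1/n)$, the order of the mean spacing of the eigenvalues. For discontinuous symbols we have

\begin{corollary}\label{cor2}
Let $f$ have total variation $V$, $0<V<\infty$. Take $p=2$, $h=A/n$, and $D$ as in \eqref{mingauge}. Then, with an absolute constant $C$,
\[
\int_{\mathbb R}|N_n(f;\lb)-\cN(\lb)|\,d\lb\le CV.
\]
Consequently, for every Lipschitz function $\varphi$,
\[
\left|\tr\varphi(T_n(f))-\frac n{2\pi}\int_\T\varphi(f)\,dx+\int_{\mathbb R}\varphi'(\lb)\Theta(\lb)\,d\lb\right|\le CV\|\varphi'\|_\infty .
\]
\end{corollary}

We next ask how well the first term alone describes the eigenvalues. Let $f^*(t)=\inf\{\lb:|\{f\le\lb\}|\ge2\pi t\}$ be the quantile function of $f$, and put
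\[
\Delta_n(f)=\max_{1\le j\le n}\left|\lb_j^{(n)}-f^*\left(\frac{j-1/2}n\right)\right|.
\]
The results for trigonometric polynomials and simple loops suggest that $\Delta_n(f)=O(1/n)$ for smooth $f$. This is false, because $\Theta$ can be large. The correct rates are as follows.

\begin{theorem}\label{thm2}
{\rm (i)} Let $0<\alpha\le1$, and let $\mathcal L_\alpha$ be the class of real symbols with $|f(x)-f(y)|\le|x-y|^\alpha$. Then, as $n\to\infty$,
\[
\sup_{f\in\mathcal L_\alpha}\Delta_n(f)=(1+o(1))\left(\frac{\alpha\ln^2n}{2\pi n}\right)^{\alpha}.
\]
The same asymptotics hold for the single symbol $\dist(x,[-\frac\pi2,\frac\pi2])^\alpha$.

\noindent{\rm (ii)} If $f'$ is H\"older continuous, then $\Delta_n(f)=O(\ln n/n)$.

\noindent{\rm (iii)} There are $f\in C^\infty(\T)$ and $c>0$ such that $\Delta_n(f)\ge c\ln n/n$ for all large $n$.
\end{theorem}

\begin{remark}
Suppose $f$ is piecewise $C^1$, and $\lb$ is neither a critical value nor a one-sided limit of $f$ at a break point. With $p=1$ and $D$ as in \eqref{mingauge}, the fraction in \eqref{main2} is $O(1/\br{\dist(x,Z)})$, where $Z$ is the finite set of break points and roots of $f=\lb$. So the remainder is $O(1)$. For the two classes of symbols treated in \cite{DIK}, the phase is found there up to $o(1)$, which we do not recover. The point of Theorem \ref{thm1} is that its constants are independent of $f$, $\lb$ and $n$. It gives no information in the extreme case where $D$ is everywhere comparable to the total oscillation of $f$.
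\end{remark}

The last section applies Theorem \ref{thm1} to indicator functions, and supplies the uniformity in the length of the arc that is asked for at the end of \cite{DIK}.

\section{Rational symbols and one-sided approximation}
In Sections 2 and 3, $C$ and $c$ denote positive constants depending only on $p$. We take $\lb=0$ and write $N_n(f)=N_n(f;0)$. Let $\kappa(t)=(2\sin(t/2))^{-2}$, and let $\Lambda$ be the operator $e^{ijx}\mapsto|j|e^{ijx}$. For smooth $\psi$,
\begin{equation}\label{Lambda}
\Lambda\psi(x)=\frac1\pi\int_0^\pi\bigl(2\psi(x)-\psi(x+t)-\psi(x-t)\bigr)\kappa(t)\,dt.
\end{equation}
We write $\Lambda_h$ for the same expression with the integral taken over $(h,\pi)$. Both operators are symmetric.

Throughout this section, $U$ is a union of $m\ge1$ open arcs with $2m$ distinct endpoints $e_1,\dots,e_{2m}$ and disjoint closures. Put
\[
d(x)=\min_j|x-e_j|,\qquad s(x)=\pm\prod_{j=1}^{2m}\sin\frac{x-e_j}2,
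\]
with the sign chosen so that $s<0$ exactly on $U$. Thus $s$ is a real trigonometric polynomial of degree $m$.

We use the following classical facts; see \cite{JNT} and \cite{Si}. Let $q$ be a polynomial of degree at most $M$, with $q(0)>0$ and no zeros in $|z|\le1$. The $M$th orthogonal polynomial of the measure $dx/|q(e^{ix})|^2$ is a multiple of $z^M\overline{q(1/\bar z)}$, and $B(z)=z^M\overline{q(1/\bar z)}/q(z)$ is a Blaschke product of degree $M$. If $x_1,\dots,x_M$ are the solutions of $B(e^{ix})=1$, there are weights $\omega_j>0$ such that
\begin{equation}\label{quad}
\int_\T \frac{g(x)\,dx}{|q(e^{ix})|^2}=\sum_{j=1}^M\omega_jg(x_j)
\end{equation}
for every trigonometric polynomial $g$ of degree at most $M-1$.

\begin{lemma}\label{lem1}
Let $R=s/P$, where $P$ is a strictly positive trigonometric polynomial of degree at most $n+m$. If $\psi\in C_c^\infty(U)$ and $0\le\psi\le1$, then
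\[
N_n(R)\ge\frac n{2\pi}\int_\T\psi\,dx+\frac1{2\pi}\int_\T\Lambda\psi\,\ln|R|\,dx-2m.
\]
\end{lemma}

\begin{proof}
Let $M=n+m$. By the Fej\'er--Riesz theorem, $P=|q|^2$ with $q$ as above. If $v$ is a polynomial of degree less than $n$, then $s|v|^2$ has degree at most $M-1$, and so
\[
\int_\T R|v|^2dx=\sum_{j=1}^M\omega_js(x_j)|v(e^{ix_j})|^2.
\]
Suppose $\nu$ of the nodes lie in $U$. The polynomials $v$ that vanish at the other nodes form a space of dimension at least $n-(M-\nu)=\nu-m$. The form is negative definite on this space, since $v\ne0$ cannot vanish at all $M$ nodes. Hence $N_n(R)\ge\nu-m$.

The argument $\phi(x)=Mx-2\arg q(e^{ix})$ of $B$ is increasing, and $\phi'=M-\Lambda\ln P$. An open arc $I$ contains at least $\frac1{2\pi}\int_I\phi'-1$ nodes. Therefore
\[
\nu+m\ge\frac1{2\pi}\int\psi\phi'=\frac M{2\pi}\int\psi-\frac1{2\pi}\int\Lambda\psi\,(\ln|s|-\ln|R|).
\]
In the sense of distributions, $\Lambda\ln|\sin\frac{x-e}2|=\frac12-\pi\delta_e$. As $\psi$ vanishes near each $e_j$, we get $\int\Lambda\psi\,\ln|s|=m\int\psi$, and the lemma follows.
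\end{proof}

We now construct the two factors of $1/R$: one carries the sign of the symbol, the other its size. Let $k=\lceil1/h\rceil+1$ and $l=\lceil p\rceil+1$, so that $2\le k\le3/h$. Set
\[
\Phi(t)=\left(\frac{\sin(kt/2)}{k\sin(t/2)}\right)^{2l},\qquad J=\Phi\Big/\int_\T\Phi .
\]
These are even nonnegative trigonometric polynomials of degree less than $kl$. We have $\Phi(t)\le C(1+|t|/h)^{-2l}$ everywhere and $\Phi(t)\ge c$ for $|t|\le h$. It follows that
\begin{equation}\label{J}
\int J(t)\br t^2dt\le C,\qquad\int J(t)\br t^{-2}dt\ge c,\qquad\int_{|t|\ge\tau}J(t)\,dt\le\frac{Ch}{h+\tau}.
\end{equation}

The next lemma is in the spirit of the Beurling--Selberg majorants \cite{V}, but with poles at the jumps. It requires no separation between the endpoints.

\begin{lemma}\label{lem2}
There is a real function $r$ such that $rs$ is a strictly positive trigonometric polynomial of degree at most $m+kl$, and
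\[
1\le|r(x)|\le1+\frac{Ch}{d(x)\br{d(x)}}.
\]
\end{lemma}

\begin{proof}
The function $G(t)=(1-\Phi(t))/\sin^2(t/2)$ is an even trigonometric polynomial; let $\mu$ be its mean. Replacing the exponent $2l$ by $2$ decreases $G$. The mean of $(1-\cos jt)/\sin^2(t/2)$ is $2|j|$, so
\[
\mu\ge\sum_{|j|<k}\frac{k-|j|}{k^2}\,2|j|=\frac{2(k^2-1)}{3k}\ge\frac1{2h}.
\]
Define $2\pi$-periodic functions by
\[
\Xi(t)=\frac1{\pi\mu}\int_t^\pi\frac{\Phi(\tau)\,d\tau}{\sin^2(\tau/2)},\qquad S(t)=\frac{\pi-t}\pi,\qquad0<t<2\pi.
\]
Then $\Xi$ is odd. On $(0,\pi]$ it is nonnegative and decreasing, with $\Xi(\pi)=0$ and $\Xi(t)\le Ch/(t\br t)$. Moreover,
\begin{equation}\label{XiS}
\Xi(t)+S(t)=\frac2{\pi\mu}\cot\frac t2-\frac1{\pi\mu}\int_t^\pi(G(\tau)-\mu)\,d\tau,
\end{equation}
and the last integral is a trigonometric polynomial of degree less than $kl$.

Let $\sigma=\operatorname{sgn}s$, and let $2\ep_j=\pm2$ be its jump at $e_j$. Since $\sum\ep_j=0$, the difference $\sigma(x)-\sum\ep_jS(x-e_j)$ is constant. Put
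\[
r(x)=\sigma(x)+\sum_j\ep_j\Xi(x-e_j).
\]
By \eqref{XiS}, $rs$ is a trigonometric polynomial of degree at most $m+kl$ that does not vanish at any $e_j$.

Fix $x\ne e_1,\dots,e_{2m}$. List the endpoints with $x-e_j\in(0,\pi)$ modulo $2\pi$ in order of increasing distance from $x$. Their signs $\ep_j$ alternate, beginning with $\sigma(x)$. Their contribution to $\sigma(x)r(x)$ is thus an alternating sum with decreasing terms, and lies in $[0,\Xi(d(x))]$. Since $\Xi$ is odd, the same is true of the endpoints on the other side of $x$. Hence $1\le\sigma r\le1+2\Xi(d)$.
\end{proof}

Let $D$ be a gauge for $f$, and write
\[
w=|f|+D,\qquad\rho=D/w\in(0,1].
\]
For $a\ge0$ put $w_a=w+aD$ and $\rho_a=D/w_a$. With $t=x-y$, conditions \eqref{gauge} give
\begin{gather}
|w(x)-w(y)|\le2\br t\min(D(x),D(y)),\label{w1}\\
w_a(y)\le2\br tw_a(x),\qquad\rho_a(y)\le2\br t\rho_a(x).\label{w2}
\end{gather}
For the last inequality, note that
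\[
\frac{|f(x)|}{D(x)}\le\frac{|f(y)|}{D(x)}+\br t\le\br t\left(\frac{|f(y)|}{D(y)}+1\right).
\]

\begin{lemma}\label{lem3}
There are trigonometric polynomials $H_\pm$ of degree at most $kl$ such that
\[
(1+C\rho)^{-1}\le wH_-\le1\le wH_+\le1+C\rho.
\]
\end{lemma}

\begin{proof}
Let $H_-=J*(1/w_a)$. By \eqref{w1} and \eqref{w2},
\[
\frac{w(x)}{w_a(y)}-1\le(2\br t-a)\rho_a(y)\le\left(4\br t^2-\frac a{2\br t}\right)\rho_a(x).
\]
Integrate against $J(t)$. By \eqref{J}, $wH_-\le1$ once $a$ is a large enough constant. For this $a$, Jensen's inequality gives $1/H_-\le J*w_a\le w+CD$.

Let $H_+=J*((1+b\rho)/w)$, and write
\[
\frac{w(x)(1+b\rho(y))}{w(y)}-1=\frac{w(x)-w(y)}{w(y)}+b\rho(y)\frac{w(x)}{w(y)}.
\]
The first term on the right has modulus at most $4\br t^2\rho(x)$. The second lies between $\frac14b\br t^{-2}\rho(x)$ and $4b\br t^2\rho(x)$. By \eqref{J}, a large enough constant $b$ gives $0\le wH_+-1\le C\rho$.
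\end{proof}

\section{Proof of Theorem \ref{thm1}}
A gauge for $f$ is also a gauge for $f-\lb$, so we may take $\lb=0$. Let $u=\ln w$. By \eqref{w2},
\begin{equation}\label{u}
|u(x)-u(y)|\le\ln(2\br{x-y}),\qquad\text{and hence}\qquad\|\Lambda_hu\|_\infty\le C/h.
\end{equation}
The integrand in \eqref{Theta} is antisymmetric in $x$ and $y$. Therefore
\begin{equation}\label{cN2}
\cN=\frac1{2\pi}\int_E(n+\Lambda_hu)\,dx=n-\frac1{2\pi}\int_{\T\setminus E}(n+\Lambda_hu)\,dx.
\end{equation}
Replacing $(f,E)$ by $(-f,\T\setminus E)$ changes $\cN$ into $n-\cN$. Also $N_n(g)\le n-N_n(-g)$ for every symbol $g$. It therefore suffices to prove the second inequality in \eqref{main}, and the lower bound for $N_n(f)$ in \eqref{main2}.

We begin with $\cN\le N_n(f-KD)$. This is trivial if $E$ is empty. Otherwise let $U$ be the interior of $\{x:\dist(x,E)\le3h\}$. Since $f\le0$ on $E$, we have
\begin{equation}\label{fE}
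f(x)\le D(x)\br{\dist(x,E)},\qquad\text{so that}\quad f\le4^pD\ \text{ on }U.
\end{equation}
If $U=\T$ and $K>4^p$, then $N_n(f-KD)=n$, while $\cN\le n$ by \eqref{u} and \eqref{cN2} as soon as $nh\ge C$.

We may thus assume that $U$ is a union of $m\ge1$ arcs as in Section 2. Each has length at least $6h$, and its two open end subarcs of length $3h$ do not meet $E$. Take $r$ and $H_\pm$ from Lemmas \ref{lem2} and \ref{lem3}, and set
\[
\chi=J*1_U,\qquad H=\chi H_-+(1-\chi)H_+,\qquad R=\frac1{rH}.
\]
Then $R=s/P$, where $P=rsH$ is strictly positive and has degree at most $m+3kl$. This is at most $m+n$ if $nh\ge9l$. Since $0\le\chi\le1$, Lemma \ref{lem3} gives
\begin{equation}\label{H}
|H^{-1}-w|\le CD,\qquad-C\chi\le\ln(wH)\le C(1-\chi).
\end{equation}

We claim that, for a large enough constant $K$,
\begin{equation}\label{maj}
R\ge f-KD\quad\text{almost everywhere.}
\end{equation}
On $U$ we use $|r|\ge1$, \eqref{H} and \eqref{fE} to get $R\ge-H^{-1}\ge-|f|-CD\ge f-CD$. Outside $\overline U$ we have $R>0$ and $f\ge0$. There $\dist(x,E)\le d(x)+3h$, so \eqref{fE} gives $w\le CD\br d$. If $d(x)\le h$, it follows that $f\le CD$, and \eqref{maj} holds. If $d(x)>h$, then $1/|r|\ge1-C/\br d$ by Lemma \ref{lem2}, and so
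\[
R\ge w-CD-\frac{C(w+CD)}{\br d}\ge f-CD.
\]
This proves \eqref{maj}. Hence $N_n(f-KD)\ge N_n(R)$.

Fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Let $\psi(x)=\zeta(d(x)/h)$ on $U$, and $\psi=0$ elsewhere. Then $\psi\in C_c^\infty(U)$, $|\psi''|\le C/h^2$, and
\begin{equation}\label{collar}
\psi=1\ \text{ on }E,\qquad\int_{\T\setminus E}\psi\,dx\ge4mh.
\end{equation}
From \eqref{Lambda} we see that
\begin{equation}\label{Lpsi}
|\Lambda\psi|\le\frac C{h+d},\qquad\Lambda\psi\ge0\ \text{ where }\psi=1,\qquad\Lambda\psi\le0\ \text{ where }\psi=0.
\end{equation}
To apply Lemma \ref{lem1}, write $\ln|R|=u-\ln|r|-\ln(wH)$ and treat the three terms separately. We use the fact that $\int_\T g(d(x))\,dx\le4m\int_0^\infty g(t)\,dt$ for $g\ge0$.

First, by Lemma \ref{lem2},
\[
\int|\Lambda\psi|\ln|r|\,dx\le Cm\int_0^\infty\frac{\ln(1+Ch/t)}{h+t}\,dt\le Cm.
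\]

Second, by \eqref{J}, the function $1-\chi$ on $U$ and the function $\chi$ off $U$ are at most $Ch/(h+d)$. Where $d>h$, the bounds \eqref{H} and the signs in \eqref{Lpsi} then give
\[
\Lambda\psi\,\ln(wH)\le\frac{Ch}{(h+d)^2}.
\]
Where $d\le h$ the same inequality holds, because $|\ln(wH)|\le C$. Thus $\int\Lambda\psi\,\ln(wH)\,dx\le Cm$.

Third, Taylor's formula in \eqref{Lambda} shows that $(\Lambda-\Lambda_h)\psi=-\Gamma*\psi''$, where $\Gamma\ge0$ is supported in $[-h,h]$ and
\[
\int\Gamma=\frac1\pi\int_0^ht^2\kappa(t)\,dt\le Ch.
\]
Now $\psi''=\sum_{j=1}^{2m}g_j$, where $g_j$ is supported within distance $h$ of $e_j$, $\int g_j=0$ and $\int|g_j|\le C/h$. By \eqref{u},
\[
\left|\int u\,(\Gamma*g_j)\right|=\left|\int(u-u(e_j))\,(\Gamma*g_j)\right|\le C.
\]
Hence $\int u\,\Lambda\psi\ge\int\psi\,\Lambda_hu-Cm$.

Substituting the three estimates into Lemma \ref{lem1}, we obtain
\[
N_n(R)\ge\frac1{2\pi}\int_\T\psi\,(n+\Lambda_hu)\,dx-Cm.
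\]
Subtract \eqref{cN2}, and use \eqref{u} and \eqref{collar}. If $nh$ is at least a large enough constant $A_0$, then
\[
N_n(R)-\cN\ge\frac1{2\pi}\left(n-\frac Ch\right)4mh-Cm\ge0.
\]
Thus the nodes gained by enlarging $E$ to $U$ pay for all the errors. This proves \eqref{main} for $n\ge A_0/h$.

We turn to \eqref{main2}, taking $A=2KA_0$. Let $h'=h/(2K)$, and let $\br t'$ be the weight at scale $h'$. By \eqref{gauge} and the convexity of $\tau\mapsto(1+\tau)^p-1$,
\[
2K|D(x)-D(y)|\le2KD(x)(\br{x-y}-1)\le D(x)\br{x-y}'.
\]
So $2D$ is a gauge for $g=f+2KD$ at scale $h'$. Applying \eqref{main} to $g$, we find that $N_n(f)\ge\cN'$. Here $\cN'$ is given by \eqref{cN2} with $E$, $w$, $h$ replaced by
\[
E'=\{f<-2KD\},\qquad w'=|g|+2D,\qquad h'.
\]
It remains to undo these three replacements, in that order.

Let $\delta(x)$ be the distance from $x$ to whichever of $E$ and $\T\setminus E$ does not contain $x$ (infinite if that set is empty). By \eqref{gauge}, $|f(x)|\le D(x)\br{\delta(x)}$, and so
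\begin{equation}\label{delta}
\frac h{h+\delta(x)}\le(2\rho(x))^{1/p}.
\end{equation}
On $E\setminus E'$ we have $\rho\ge c$. By \eqref{u} applied to $w'$, changing $E'$ to $E$ therefore costs at most $Cn|\{\rho\ge c\}|$. Next, $|w'-w|\le CD$ and $w,w'\ge D$, so $|\ln(w'/w)|\le C\rho$. By \eqref{Theta}, changing $w'$ to $w$ costs at most $C\int\rho/(h+\delta)$. Finally, changing $h'$ to $h$ affects only pairs with $h'<|x-y|\le h$, and costs at most $Ch^{-1}|\{\delta\le h\}|$. By \eqref{delta} and $1/h\le n$, each of the three costs is at most $Cn\int\rho^{1+1/p}$. \hfill$\Box$

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}
For Corollary \ref{cor1}, the inequality $\omega(t)\le(1+t/h)\omega(h)$ shows that the constant $D=\omega(h)$ is a gauge. Thus \eqref{main} reads
\begin{equation}\label{shift}
N_n(f;\lb-KD)\le\cN(\lb)\le N_n(f;\lb+KD).
\end{equation}
If $\cN(\lb)\ge j-\frac12$, the integer on the right is at least $j$, so $\lb_j^{(n)}<\lb+KD$. If $\cN(\lb)<j-\frac12$, the integer on the left is at most $j-1$, so $\lb_j^{(n)}\ge\lb-KD$. Letting $\lb$ tend to $\widehat\lb_j$ through points of each kind gives the result.

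For Corollary \ref{cor2}, note that $N_n(f;\lb)$ and $\cN(\lb)$ both lie between the outer members of \eqref{main}. The integral over $\lb$ of the difference of those members is a difference of traces. Hence
\[
\int|N_n(f;\lb)-\cN(\lb)|\,d\lb\le\tr T_n(2KD)=\frac{Kn}\pi\int_\T D\,dx.
\]
Divide $\T$ into closed arcs $I_i$ of length at most $h$, and let $V_i$ be the variation of $f$ on $I_i$. If $I_i$ meets the shortest arc from $y$ to $z$, then $\br{\dist(x,I_i)}\le\br{x-y}\br{y-z}$. Therefore \eqref{mingauge} gives
\[
D(x)\le\sum_i\frac{V_i}{\br{\dist(x,I_i)}},
\]
and for $p=2$ we get $\int D\le ChV$. This proves the first assertion. The second follows from the identity
\[
\tr\varphi(T_n(f))-\frac n{2\pi}\int\varphi(f)\,dx=-\int\varphi'(\lb)\left(N_n(f;\lb)-\frac n{2\pi}|\{f<\lb\}|\right)d\lb.\qquad\Box
\]

\section{Proof of Theorem \ref{thm2}}
We use Theorem \ref{thm1} with $p=1$, $h=A/n$ and constant gauges, and take $n$ large. To prove $\Delta_n\le\eta$ on a class of symbols closed under $f\mapsto-f$, it is enough to show that
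\begin{equation}\label{goal}
N_n(f;\lb+\eta)\ge\frac n{2\pi}|E_0|\qquad\text{whenever }E_0=\{f\le\lb\}\ne\emptyset.
\end{equation}
Indeed, for $\lb=f^*((j-\frac12)/n)$ the right side is at least $j-\frac12$, so $\lb_j^{(n)}<\lb+\eta$. The same argument for $-f$ and $-\lb$ gives $\lb_j^{(n)}>\lb-\eta$.

\medskip\noindent(i) Let $f\in\mathcal L_\alpha$ and $0<\ep<1$. Set
\[
\ell=(1+\ep)\frac{\alpha\ln^2n}{2\pi n},\qquad g(x)=\dist(x,E_0)^\alpha-\ell^\alpha,\qquad\eta=\ell^\alpha+Kh^\alpha.
\]
Then $g\in\mathcal L_\alpha$ has gauge $h^\alpha$, and $f-\lb-\eta\le g-Kh^\alpha$. Let $E=\{g\le0\}$. If $E=\T$, then \eqref{goal} is clear. Otherwise $E$ consists of $m\ge1$ arcs, and $|E|\ge|E_0|+2m\ell$.

Put $w=|g|+h^\alpha$. For $x\in E$, $y\notin E$ and $|x-y|>h$, we have $w(x)\ge h^\alpha$ and $w(y)\le2|x-y|^\alpha$. The set of $x\in E$ with $x+t\notin E$ has measure at most $m|t|$. Since $\kappa(t)=t^{-2}+O(1)$, the second term for $g$ at level $0$ satisfies
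\[
\Theta\ge-\frac m{\pi^2}\int_h^\pi\left(\ln2+\alpha\ln\frac th\right)t\kappa(t)\,dt=-m\left(\frac{\alpha\ln^2n}{2\pi^2}+O(\ln n)\right).
\]
On the other hand,
\[
\frac n{2\pi}(|E|-|E_0|)\ge m(1+\ep)\frac{\alpha\ln^2n}{2\pi^2}.
\]
So \eqref{main} gives \eqref{goal} for $n\ge n_0(\ep,\alpha)$. As $h=o(\ell)$, this proves the upper bound.

For the lower bound take $f(x)=\dist(x,[-\frac\pi2,\frac\pi2])^\alpha$ and $j=\lfloor n/2\rfloor$, so that $f^*((j-\frac12)/n)=0$. Now let
\[
\ell=(1-\ep)\frac{\alpha\ln^2n}{2\pi n},\qquad\lb=\ell^\alpha,\qquad w=|f-\lb|+h^\alpha.
\]
Then $E=\{|x|<\frac\pi2+\ell\}$, and $w\le2\ell^\alpha$ on $E$. Let $y\notin E$ and $\tau=\dist(y,E)$. If $\tau<\ell$, then
\[
\ln\frac{w(x)}{w(y)}\le C\ln\ln n\quad(x\in E),\qquad\int_{x\in E,\,|x-y|>h}\kappa(x-y)\,dx\le\frac C{h+\tau}.
\]
If $\tau\ge\ell$, then $w(y)\ge(2^\alpha-1)\tau^\alpha$, and
\[
\ln\frac{w(x)}{w(y)}\le C_\alpha-\alpha\ln\frac\tau\ell\quad(x\in E),\qquad\int_E\kappa(x-y)\,dx=\frac1\tau+O(1).
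\]
Integrating over $y$ on both sides of $E$, we obtain
\[
\Theta(\lb)\le-\frac\alpha{2\pi^2}\ln^2\frac1\ell+O(\ln n)=-(1+o(1))\frac{\alpha\ln^2n}{2\pi^2}.
\]
Hence $\cN(\lb)=n/2+n\ell/\pi+\Theta(\lb)<j$ for large $n$. By \eqref{shift}, $\lb_j^{(n)}\ge\ell^\alpha-Kh^\alpha$. Since $\ep$ is arbitrary, (i) follows.

\medskip\noindent(ii) After scaling, we may assume that $|f'|\le1$ and $|f'(x)-f'(y)|\le|x-y|^\beta$ for some $\beta\in(0,1]$. In this part constants depend only on $\beta$. We prove \eqref{goal} with
\[
\eta=\xi+Kh,\qquad\xi=B\ln n/n,
\]
where $B$ is a large constant. We may suppose that $\max f>\lb+\xi$.

Let $E$ be the union of those components of $\{f<\lb+\xi\}$ that meet $E_0$. These are open arcs of length at least $2\xi$. Define $g=f-\lb-\xi$ on $E$, and $g=|f-\lb-\xi|$ elsewhere. Then $g$ has Lipschitz constant at most $1$, $\{g<0\}=E$, and $g\ge f-\lb-\xi$. By \eqref{main}, $N_n(f;\lb+\eta)$ is at least the quantity \eqref{cN} for $g$ at level $0$, in which $w=|f-\lb-\xi|+h$.

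We compare gain and loss at each end $e$ of each component. Put
\[
a=|f'(e)|,\qquad b=\max(a,\xi^{\beta/(1+\beta)})\le1.
\]
Let $\ell_e$ be the length of the subarc from $e$ to the first point of $E_0$ in that component. Then $\xi\le a\ell_e+\ell_e^{1+\beta}$, so $\ell_e\ge\xi/(2b)$. These open subarcs are disjoint and lie in $E\setminus E_0$. Thus $e$ contributes at least $B\ln n/(4\pi b)$ to $\frac n{2\pi}(|E|-|E_0|)$.

Assign a pair $x\in E$, $y\notin E$ to the end $e$ through which the shortest path from $x$ to $y$ leaves the component of $x$. Write $s=|x-e|$ and $t=|x-y|$. We always have $w(y)/w(x)\le Cn$. If $t\le t_0=(a/2)^{1/\beta}$, then $f'$ stays within $a/2$ of $f'(e)$ along the path, and
\[
\frac{w(y)}{w(x)}\le3\max\left(1,\frac{t-s}s\right).
\]
The logarithm of the right side has integral at most $Ct$ over $0<s<t$. So the pairs assigned to $e$ contribute to $-\Theta$ at most
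\[
C\int_h^\pi\frac{dt}t+C\ln n\int_{\max(h,t_0)}^\pi\frac{dt}t\le C\ln n\left(1+\ln\frac1b\right)\le\frac{C\ln n}b.
\]
In the first inequality we used $t_0$ if $b=a$, and $\ln(1/h)\le C\ln(1/b)$ otherwise. For large $B$ the gain exceeds the loss at every end, which proves \eqref{goal}.

\medskip\noindent(iii) Choose an even $f\in C^\infty(\T)$ that is nonpositive for $|x|\le\frac\pi2$ and positive for $\frac\pi2<|x|\le\pi$, with
\[
f(x)=0\quad\text{for }|x|\le\tfrac\pi8,\qquad f(x)=|x|-\tfrac\pi2\quad\text{for }\tfrac{3\pi}8\le|x|\le\tfrac{5\pi}8.
\]
For $j=\lfloor n/2\rfloor$ we have $f^*((j-\frac12)/n)\le0$. Take $D=h\|f'\|_\infty$, $\lb=\ep\ln n/n$ and $w=|f-\lb|+D$. Then $E=(-e,e)$, where $e=\frac\pi2+\lb$.

Consider the pairs $(x,y)=\pm(e-s,e+\tau)$ with $0<s,\tau<\pi/16$. For these, $w(x)=s+D$ and $w(y)=\tau+D$, so their total contribution to \eqref{Theta} vanishes by the symmetry $s\leftrightarrow\tau$. For all other pairs, $\frac14\le\kappa(x-y)\le C$. The function $w$ is bounded, and $\int_{\T\setminus E}|\ln w|\le C$ because $w(y)\ge c\dist(y,E)$. For $|x|\le\frac\pi8$, however,
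\[
\ln w(x)=\ln(\lb+D)\le-\tfrac12\ln n.
\]
Thus $\Theta(\lb)\le C-c\ln n$, with $c>0$ independent of $\ep$. If $\ep<\pi c$, then $\cN(\lb)=n/2+(\ep/\pi)\ln n+\Theta(\lb)<j$ for large $n$. By \eqref{shift}, $\lb_j^{(n)}\ge\ep\ln n/n-KD$. \hfill$\Box$

\section{On symbols with jumps}\label{jumps}
Let $f=1_\Omega$, where $\Omega$ is a union of $m$ arcs with arbitrary lengths and mutual distances, and let $\ep\le\lb\le1-\ep$. Take $p=1$ and $h=A/n$. Then $D(x)=1/\br{\dist(x,\partial\Omega)}$ is a gauge, and the right side of \eqref{main2} is at most $C\ep^{-2}n\int D^2=O_\ep(m)$.

Removing $D$ from \eqref{Theta} costs at most
\[
\frac C\ep\int\frac{D(x)\,dx}{h+\dist(x,\partial\Omega)}=O_\ep(m).
\]
Moving the cutoff from $h$ to $1/n$ also costs $O_\ep(m)$. Hence, for $n\ge A$,
\[
N_n(1_\Omega;\lb)=n\left(1-\frac{|\Omega|}{2\pi}\right)+\frac1{2\pi^2}\ln\frac\lb{1-\lb}
\iint\limits_{\substack{x\in\Omega,\ y\notin\Omega\\|x-y|>1/n}}\frac{dx\,dy}{|e^{ix}-e^{iy}|^2}+O_\ep(m),
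\]
and the implied constant does not depend on $\Omega$ or $n$.

If $\Omega$ is a single arc of length $\ell\in[1/n,\pi]$, the double integral equals
\[
2\int_{1/n}^\pi\min(t,\ell)\kappa(t)\,dt=2\ln(n\ell)+O(1).
\]
Fix $b\in\mathbb R$, and let $j=\lfloor n\ell/2\pi+\pi^{-2}b\ln(n\ell)\rfloor$. It follows that the $j$th largest eigenvalue of $T_n(1_\Omega)$ is
\[
\frac1{1+e^b}+O_b\left(\frac1{\ln(n\ell)}\right),\qquad n\ell\to\infty,
\]
uniformly in $\ell$. This is Slepian's formula, proved for the continuous operator in \cite{LW}, in the form needed for the discretization argument of \cite[Section 6]{DIK}.

\end{document}
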